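\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}{Claim}[section]

\newcommand{\rC}{\overrightarrow{C}}
\newcommand{\lC}{\overleftarrow{C}}

\begin{document}

\title{Hamiltonian cycles in 1-tough $(K_2\cup kK_1)$-free graphs\\ of connectivity at least $k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(K_2\cup kK_1)$-free if none of its induced subgraphs consists of an edge and $k$ isolated vertices.
Ota and Sanka asked whether, for every $k\ge2$, the Petersen graph is the only non-hamiltonian $1$-tough and $k$-connected $(K_2\cup kK_1)$-free graph.
We prove that it is.
For $k\ge4$, we also prove that a $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph is hamiltonian if it has minimum degree at least $k$, or if it has at least $10^4k^2$ vertices.
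The last statement answers a question of Sanka.
In neither case can $k-1$ be replaced by $k-2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite simple graphs.
The neighborhood and the degree of a vertex $v$ are written $N(v)$ and $\deg(v)$.
For a subgraph $H$, the set $N(H)$ consists of the vertices outside $H$ that have a neighbor in $H$.
The symbols $\delta(G)$, $\alpha(G)$ and $\omega(G)$ stand for the minimum degree, the independence number and the number of components of a graph $G$.

A graph $G$ is \emph{$t$-tough} if $|S|\ge t\,\omega(G-S)$ whenever $\omega(G-S)\ge2$.
A hamiltonian graph is $1$-tough, and a $1$-tough graph of order $n\ge2$ satisfies $\alpha(G)\le n/2$.
The central problem on toughness is due to Chv\'atal \cite{Ch}.

\begin{con}\label{con:Ch}
For some constant $t_0$, all $t_0$-tough graphs of order at least three are hamiltonian.
\end{con}

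By \cite{BBV}, no constant below $\frac94$ has this property.
Much of the work on Conjecture~\ref{con:Ch} concerns \emph{$R$-free} graphs, those with no induced copy of a fixed graph $R$.
Here we take $R=K_2\cup kK_1$, the disjoint union of an edge and $k$ isolated vertices.
Li, Broersma and Zhang \cite{LBZ} showed that $1$-toughness suffices when $k=2$.
For $k\ge4$, Shi and Shan \cite{SS} conjectured that it suffices in $2k$-connected graphs.
This was confirmed by Xu, Li and Zhou \cite{XLZ} and, in the following form, by Ota and Sanka.

\begin{thm}[\cite{OS}]\label{thm:OS}
For $k\ge2$, a $1$-tough and $k$-connected $(K_2\cup kK_1)$-free graph $G$ with $\delta(G)\ge\frac{3(k-1)}2$ is hamiltonian unless it is the Petersen graph.
\end{thm}

They asked whether the degree condition can be dropped, and suggested that $(k-1)$-connectivity might be enough when $k\ge4$.
Two partial answers have been given since.

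\begin{thm}[Hu, Wang and Shen \cite{HWS}]\label{thm:HWS}
Theorem~\ref{thm:OS} remains true with the degree condition $\delta(G)\ge\frac{7k-6}5$.
\end{thm}

\begin{thm}[Sanka \cite{Sa}]\label{thm:Sa}
For $k\ge4$, a $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph $G$ is hamiltonian if both $\delta(G)\ge k$ and $|V(G)|\ge k^2+k+1$.
\end{thm}

Our first result answers the question of Ota and Sanka in full.
It contains Theorems~\ref{thm:OS}, \ref{thm:HWS} and~\ref{thm:Sa}.

\begin{thm}\label{thm:main1}
Let $k\ge2$ be an integer and let $G$ be a $1$-tough $(K_2\cup kK_1)$-free graph.
\begin{enumerate}[(i)]
\item If $G$ is $k$-connected, then $G$ is hamiltonian or the Petersen graph.
\item If $k\ge4$, $G$ is $(k-1)$-connected and $\delta(G)\ge k$, then $G$ is hamiltonian.
\end{enumerate}
\end{thm}

A $k$-connected graph with $\alpha(G)\le k$ is $1$-tough and $(K_2\cup kK_1)$-free, so part (i) extends the Chv\'atal--Erd\H{o}s theorem \cite{CE}.
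It also shows that, for $k\ge4$, any toughness larger than $\frac{k-1}2$ forces a hamiltonian cycle in a $(K_2\cup kK_1)$-free graph of order at least three.

Sanka \cite{Sa} further asked whether every sufficiently large $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph is hamiltonian, with no condition on the degrees.
Our second result answers this question as well.

\begin{thm}\label{thm:main2}
Let $k\ge4$ be an integer.
Every $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph of order at least $10^4k^2$ is hamiltonian.
\end{thm}

The connectivity in Theorems~\ref{thm:main1}(ii) and~\ref{thm:main2} is best possible.
Indeed, for each $k\ge4$ there are non-hamiltonian $1$-tough and $(k-2)$-connected graphs with independence number $k$ and arbitrarily large minimum degree \cite{OS}.
For $k=4$, some condition on the degrees or on the order is needed, as the Petersen graph and an example in \cite{Sa} show.
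For each $k\ge5$, our theorems leave only finitely many possible exceptions, all of minimum degree exactly $k-1$.
We have not been able to exclude them.

\begin{prob}
For $k\ge5$, is every $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph hamiltonian?
\end{prob}

Bigalke and Jung \cite{BJ} proved this for graphs with independence number at most $k$.

Section~\ref{sec:pre} collects notation and lemmas.
Section~\ref{sec:main1} proves Theorem~\ref{thm:main1}.
As in \cite{OS}, we start from a longest cycle and a vertex outside it, which together determine a maximal independent set.
We then exchange that vertex with a vertex of the cycle, an operation also used in \cite{Sa}.
The main new step, in the spirit of Woodall's hopping lemma \cite{Wo}, is that the exchange does not change the independent set.
Section~\ref{sec:main2} proves Theorem~\ref{thm:main2}, together with a lemma on dominating cycles.

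\section{Preliminary}\label{sec:pre}

Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them.
Thus a graph is $(K_2\cup kK_1)$-free exactly when no edge is anticomplete to an independent set of size $k$.
The next lemma is essentially \cite[Lemma~2.3]{OS}.

\begin{lem}\label{lem:free}
Let $X$ be an independent set of size at least $k$ in a $(K_2\cup kK_1)$-free graph, and let $A$ be the set of vertices with no neighbor in $X$.
Then $A$ is the unique maximal independent set containing $X$, and each vertex outside $A$ has at most $k-1$ non-neighbors in $A$.
\end{lem}
\begin{proof}
An edge inside $A$ would be anticomplete to $X$.
If $v\notin A$ and $y\in N(v)\cap X$, then the edge $vy$ is anticomplete to $A\setminus N(v)$.
\end{proof}

Let $C$ be an oriented cycle.
We write $z^+$ and $z^-$ for the successor and the predecessor of $z$ on $C$.
The path from $u$ to $v$ following the orientation is $u\rC v$, and the path from $u$ to $v$ against the orientation is $u\lC v$.
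We often identify a subpath of $C$ with its vertex set.

Suppose that $C$ is a longest cycle of a $2$-connected graph $G$ and that $H$ is a component of $G-C$.
Let $x_1,\dots,x_d$ be the vertices of $N(H)$ in their order on $C$, with indices modulo $d$, and put
\[a_i=x_i^+,\qquad b_i=x_{i+1}^-,\qquad S_i=a_i\rC b_i.\]
The paths $S_i$ are the \emph{segments}.
For $i\ne j$, let $x_iHx_j$ be a longest $x_ix_j$-path whose interior is nonempty and lies in $H$.
Statements made for the index $d$ apply to all indices after cyclic relabeling.

\begin{lem}\label{lem:cycle}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item No two vertices of $N(H)$ are consecutive on $C$. In particular, $N(H)$ is a cutset.
\item No two of $a_1,\dots,a_d$ are joined by an edge or by a path with interior in $G-C$. The same holds for $b_1,\dots,b_d$.
\item If $z\in S_d$ and $za_l,z^+a_r\in E(G)$, where $1\le l,r\le d$, then $r\le l$.
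\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) are standard; see \cite[Lemma~2.1]{OS}.
If $l<r$ in (iii), then the cycle $x_l\lC z^+a_r\rC za_l\rC x_rHx_l$ is longer than $C$.
\end{proof}

A cycle $C$ is \emph{dominating} if $G-C$ has no edges.

\begin{lem}\label{lem:dom}
Let $G$ be a $1$-tough $(K_2\cup kK_1)$-free graph.
If $k\ge2$ and $G$ is $k$-connected, or if $k\ge4$ and $G$ is $(k-1)$-connected, then every longest cycle of $G$ is dominating.
\end{lem}

The $k$-connected case is \cite[Lemma~2.2]{OS}: an edge of $H$ would be anticomplete to $\{a_1,\dots,a_d\}$.
The $(k-1)$-connected case is stated by Sanka \cite{Sa}, with an outline based on the method of Bigalke and Jung \cite{BJ}.
We give a full proof in Section~\ref{sec:main2}, since Theorem~\ref{thm:main2} needs an extension of the argument.
That section does not depend on Section~\ref{sec:main1}.
It uses two classical results.

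\begin{lem}[Ore \cite{Or}]\label{lem:Ore}
In a graph of order $n$ with minimum degree at least $\frac{n+1}2$, any two vertices are joined by a hamiltonian path.
\end{lem}

\begin{lem}[Moon and Moser \cite{MM}]\label{lem:MM}
A bipartite graph with two parts of size $s\ge2$ is hamiltonian if $\deg(u)+\deg(v)\ge s+1$ for all nonadjacent $u$ and $v$ in different parts.
\end{lem}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}

Let $G$ be a non-hamiltonian graph satisfying the hypotheses of (i) or (ii).
Then $\delta(G)\ge k$, and every longest cycle is dominating by Lemma~\ref{lem:dom}.
We show that $k=3$ and that $G$ is the Petersen graph.

Fix an oriented longest cycle $C$ and a vertex $x\notin V(C)$.
We use the notation of Section~\ref{sec:pre} with $V(H)=\{x\}$, so that $d=\deg(x)\ge k$.
A cycle \emph{extends} $C$ if its vertex set is $V(C)\cup\{x\}$; no such cycle exists.
The sets
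\[X=\{x,a_1,\dots,a_d\},\qquad Y=\{x,b_1,\dots,b_d\}\]
are independent and have at least $k+1$ vertices.
Let $A$ and $B$ be the maximal independent sets containing $X$ and $Y$, respectively.
By Lemma~\ref{lem:free},
\begin{equation}\label{eq:two}
\text{every vertex outside $A$ has at least two neighbors in $X$.}
\end{equation}
Everything we prove applies to all choices of $C$ and $x$.
In particular, we may reverse the orientation, which interchanges $A$ and $B$.
By \eqref{eq:two} and Lemma~\ref{lem:cycle}(ii), all vertices outside $C$ lie in $A\cap B$.

Call $y\in S_i$ \emph{initial} if some $yy^+$-path has vertex set $a_i\rC y^+$.
For example, $y$ is initial if $y^+a_i\in E(G)$, as the path $y\lC a_iy^+$ shows.

\begin{cla}\label{cla:initial}
Every initial vertex belongs to $A$.
\end{cla}
\begin{proof}
Let $P$ be the path showing that $y\in S_i$ is initial.
If $ya_j\in E(G)$ with $j\ne i$, then $xx_j\lC y^+Pya_j\rC x_ix$ extends $C$.
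So $y$ has at most one neighbor in $X$, and \eqref{eq:two} applies.
\end{proof}

For each $m$, the vertex $a_m^+$ has a neighbor $a_j$ with $j\ne m$.
This is clear if $a_m^+=x_{m+1}$, and follows from \eqref{eq:two} otherwise.
Let $f(m)$ be the first such $j$ in the order $m+1,\dots,m-1$, and put
\[P_m=a_m^+\rC x_{f(m)},\qquad P'_m=a_{f(m)}\rC x_m,\qquad C_m=a_{f(m)}\rC x_m\,x\,x_{f(m)}\lC a_m^+a_{f(m)}.\]
Then $C_m$ is a longest cycle missing $a_m$, and we orient it as written.
Let $X_m$, $Y_m$ and $A_m$ be the sets corresponding to $X$, $Y$ and $A$ for the pair $(C_m,a_m)$.
Successors and predecessors refer to $C$ unless we say otherwise.
Since $C_m$ is dominating, $N(a_m)\subset P_m\cup P'_m$, and
\[X_m=\{a_m,x,a_{f(m)}\}\cup\{w^-\mid w\in N(a_m)\cap P_m\}\cup\{w^+\mid w\in N(a_m)\cap P'_m\}.\]

\begin{cla}\label{cla:twin}
If $w\in N(a_m)\cap P'_m$, then $w^+\in A$ and $w^-\in B$.
\end{cla}
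\begin{proof}
Let $m=d$, $a=a_d$ and $j=f(d)$.
We may assume $w\ne x_d$.
Since $w^+\in X_d$, it is adjacent to neither $x$ nor $a$.
If $w^+a_q\in E(G)$ with $q\ne d$, then
\[a\rC x_qxx_d\lC w^+a_q\rC wa\qquad\text{or}\qquad aw\lC a_ja^+\rC x_jxx_q\lC w^+a_q\rC x_da\]
extends $C$, according as $a_q$ lies on $a\rC w$ or not.
Hence $w^+\in A$.

Since $w\notin X$, we have $w^-x\notin E(G)$.
If $w^-b_q\in E(G)$, then
\[a\rC b_qw^-\lC x_{q+1}xx_d\lC wa\qquad\text{or}\qquad aw\rC b_qw^-\lC a_ja^+\rC x_jxx_{q+1}\rC x_da\]
extends $C$, according as $b_q$ lies on $a\rC w^-$ or not.
Hence $w^-\in B$.
\end{proof}

An edge $uv$ of $C$ with $v=u^+$ is \emph{bad} if $u,v\notin A$.
In that case $u\in S_i\setminus\{a_i\}$ for some~$i$.

\begin{cla}\label{cla:bad}
Let $uv$ be a bad edge with $u\in S_d$, and put $a=a_d$ and $K=a\rC u$.
\begin{enumerate}[(i)]
\item We have $av\notin E(G)$. If $G[K]$ has a hamiltonian $ay$-path, then no edge $zz'$ of $C-K$, in either direction, satisfies $za,z'y\in E(G)$.
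\item Either $u\in A_d$, or some $w\in K\setminus\{a\}$ satisfies $aw,uw^-\in E(G)$.
\end{enumerate}
\end{cla}
\begin{proof}
(i) If $av\in E(G)$, then $u$ is initial, contrary to Claim~\ref{cla:initial}.
For each neighbor $a_r$ of $v$, the cycle $D_r=v\rC x_rxx_d\lC a_rv$ has vertex set $(V(C)\cup\{x\})\setminus K$ and contains all edges of $C-K$ except possibly $x_ra_r$.
If $v=x_1$, we can take $r=1$, and neither $x_1$ nor $a_1$ is adjacent to $a$.
If $v\ne x_1$, then \eqref{eq:two} gives two choices of $r$.
In both cases an edge $zz'$ as in the statement lies on some $D_r$.
Inserting the $ay$-path between $z$ and $z'$ extends $C$.

(ii) Suppose that there is no such $w$.
Then $u$ has no neighbor in $X_d\cap K$.
Each vertex of $X_d\setminus(K\cup\{x,a_{f(d)}\})$ is joined to a neighbor of $a$ by an edge of $C-K$, so it is not adjacent to $u$, by (i) with $y=u$.
Thus $a_{f(d)}$ is the only possible neighbor of $u$ in $X_d$.
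Now \eqref{eq:two}, applied to $(C_d,a)$, gives $u\in A_d$.
\end{proof}

The next claim is the key to the proof.

\begin{cla}\label{cla:hop}
We have $A_m=A$ for every $m$.
\end{cla}
\begin{proof}
Call $(y,m)$ an \emph{obstruction} if $y$ is an initial vertex of a segment other than $S_m$, $y\notin A_m$, and $y^+$ has a neighbor in $X\cap(a_m^+\rC y)$.
If $A_m\ne A$, then $X\not\subset A_m$ by Lemma~\ref{lem:free}.
So some $a_q$ lies outside $A_m$, and $(a_q,m)$ is an obstruction.
It therefore suffices to show that there are no obstructions.

Choose an obstruction $(y,m)$ with $y\rC a_m$ as short as possible.
Let $m=d$, $a=a_d$, $y\in S_q$ and $y^+a_p\in E(G)$, where $1\le p\le q<d$.
Since $y\in A$, Claim~\ref{cla:twin} shows that every neighbor of $y$ in $X_d$ has the form $w^-$ with $w\in N(a)\cap P_d$.
Such a vertex $w$ does not lie on $a\rC y$.
Otherwise $w^-$ would immediately precede $w$ on the path
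\[a\rC x_pxx_d\lC y^+a_p\rC y,\]
and replacing $w^-w$ by the edges $aw$ and $yw^-$ would extend $C$.
By \eqref{eq:two} for $(C_d,a)$, it follows that $y$ has at least two neighbors in $X_d$, all on the part of $P_d$ after $y$.
Let $u$ be the last of them, and let $v=u^+$.
Then $u\ne y^+$ and $v\in N(a)$.
So $uv$ is bad, and $u\in S_t$ for some $t$ with $q\le t<d$.

Suppose that $t=q$.
Take a $y^+y$-path $P$ with vertex set $a_q\rC y^+$.
The path $u^-\lC y^+Pyu$ shows that $u^-$ is initial, and $u^-\notin A_d$ because $u\in X_d$.
The vertex $u$ has a neighbor in $X$, which is neither $x$ nor $a$.
By Lemma~\ref{lem:cycle}(iii) applied to $S_t$, this neighbor lies on $a^+\rC u^-$.
Hence $(u^-,d)$ is an obstruction, contrary to our choice.

So $t>q$, and we apply Claim~\ref{cla:bad}(ii) to $uv$ in $S_t$.
If $u\in A_t$, then $y\notin A_t$, and $(y,t)$ is an obstruction.
Otherwise some $w\in a_t^+\rC u$ satisfies $a_tw,uw^-\in E(G)$.
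Then $w^-$ is initial and lies outside $A_d$, so $(w^-,d)$ is an obstruction.
Both conclusions contradict our choice.
\end{proof}

A \emph{run} is a maximal subpath of $C$ whose vertices each lie in exactly one of $A$ and $B$.
Let $O=V(C)\setminus(A\cup B)$.
Note that $N(x)\subset O$.

\begin{cla}\label{cla:runs}
The following statements hold.
\begin{enumerate}[(i)]
\item No two vertices of $O$ are consecutive. Each component of $C-O$ is a single vertex of $A\cap B$ or a run. A run alternates between $A\setminus B$ and $B\setminus A$, starting in $A\setminus B$ and ending in $B\setminus A$. There is at least one run.
\item A segment $S_i$ containing a run begins and ends with a run. If $K$ is its first run, then $G[K]$ has a hamiltonian $a_ia_i^+$-path, and $|N(a_i)\cap K|=1$ implies $|K|=2$.
\end{enumerate}
\end{cla}
\begin{proof}
(i) Let $uv$ be a bad edge. We show that $u\in B$.
This is clear if $v\in N(x)$.
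Otherwise $v$ has a neighbor $a_m$.
If $v\in P_m$, then $u\in X_m\subset A$ by Claim~\ref{cla:hop}, which is false.
So $v\in P'_m$, and $u\in B$ by Claim~\ref{cla:twin}.

Thus an edge of $C$ with no end in $A$ leads from $B\setminus A$ to $O$.
By symmetry, an edge of $C$ with no end in $B$ leads from $O$ to $A\setminus B$.
Every other edge of $C$ joins $A\cap B$ to $O$, or joins $A\setminus B$ to $B\setminus A$.
This gives the stated structure.
If there were no run, then $A$ would contain half of $C$ and all of $G-C$, contrary to $\alpha(G)\le|V(G)|/2$.

(ii) Let $u$ be the last vertex of the first run in $S_i$, and let $a=a_i$.
The edge $uu^+$ is bad, so Claims~\ref{cla:bad}(ii) and~\ref{cla:hop} give $w\in a^+\rC u$ with $aw,uw^-\in E(G)$.
The vertex $w^-$ is initial and adjacent to $u\in B$, so $w^-\in A\setminus B$.
Hence $w\in B$, and therefore $a\notin B$.
So $S_i$ begins with a run $K=a\rC u$, and by symmetry it ends with a run.
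The required path is $aw\rC uw^-\lC a^+$ if $w\ne a^+$, and $au\lC a^+$ if $w=a^+$.
If $a$ has only one neighbor in $K$, then $w=a^+$ and $au\in E(G)$, so $u=a^+$.
\end{proof}

For each segment $S_i$ containing a run, the \emph{weight} of $a_i$ is its number of neighbors in the first run of $S_i$, and the \emph{weight} of $b_i$ is its number of neighbors in the last run.
Let $\rho$ be the smallest of all these weights, and call the vertices of weight $\rho$ \emph{tight}.

\begin{cla}\label{cla:tight}
Suppose that $a=a_d$ is tight, and let $j=f(d)$.
\begin{enumerate}[(i)]
\item The vertex $b_j$ is tight, and $\deg(a)=d=k$.
\item We have $N(a^+)\cap X=\{a,a_j\}$ and $A\setminus X\subset N(a^+)$.
\item The segment $S_d$ is a run, and $x_1\rC x_j$ contains no vertex of $A\setminus X$.
\item We have $1\le f(j)<j$.
\end{enumerate}
\end{cla}
\begin{proof}
Let $K=a\rC u$ be the first run of $S_d$, let $v=u^+$, and let $P$ be a hamiltonian $aa^+$-path of $G[K]$.
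Since $a^+\in B$, we have $a_j\notin B$, so $S_j$ contains a run.
Let $K'$ be its last run.
We construct a large independent set anticomplete to the edge $aa^+$.

Let $T_0$ be the set of predecessors on $C_d$ of the vertices in $N(a)\setminus K$.
Each of its elements is $x$, or $w^+$ with $w\in N(a)\cap P_d\setminus(K\cup\{x_j\})$, or $w^-$ with $w\in N(a)\cap P'_d$.
Since $T_0\subset Y_d\setminus\{a\}$, the set $T_0$ is independent and anticomplete to $a$.
It is anticomplete to $a^+$ by Claim~\ref{cla:bad}(i).
Next put
\[T_1=\{z^+\mid z\in N(b_j)\cap K'\},\qquad T_2=T_1\cup\{b_j,\dots,b_{d-1}\}.\]
Then $T_2\subset B$.
Each $y\in T_2$ lies in some $S_q$ with $j\le q<d$, and there is an $a_jy$-path $W$ with vertex set $a_j\rC b_q$.
If $y$ is adjacent to $a$, or to $w^+$ with $w\in N(a)\cap P_d\setminus\{x_j\}$, then
\[ayWa_ja^+\rC x_jxx_{q+1}\rC x_da\qquad\text{or}\qquad aw\lC a^+a_jWyw^+\rC x_jxx_{q+1}\rC x_da\]
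extends $C$.
The remaining vertices of $T_0$ lie in $B$ by Claim~\ref{cla:twin}, and so does $a^+$.
Hence $T=T_0\cup T_2$ is independent and anticomplete to $aa^+$, and therefore $|T|\le k-1$.

If $y\in T_1\setminus\{b_j\}$, then $y^+\in A$, so $y^+\notin N(a)$ and $y\notin T_0$.
Thus
\[k-1\ge|T|\ge|T_0|+|T_1|-1\ge(\deg(a)-\rho)+\rho-1\ge k-1.\]
Equality holds throughout.
So $\deg(a)=k$, the vertex $b_j$ is tight, and $b_j,\dots,b_{d-1}\in T_0$.
The last fact means that
\begin{equation}\label{eq:xs}
ax_q\in E(G)\qquad\text{for } j<q\le d.
\end{equation}
By \eqref{eq:xs} and Claim~\ref{cla:bad}(i), we have $a^+a_q\notin E(G)$ for $j<q<d$.
With the definition of $f$, this gives $N(a^+)\cap X=\{a,a_j\}$.
So $a^+$ has $d-1\ge k-1$ non-neighbors in $X$.
Lemma~\ref{lem:free} now gives $d=k$ and $A\setminus X\subset N(a^+)$, which proves (i) and (ii).

Suppose that $v\ne x_1$.
Then $v^+\in A\setminus X$, so $v^+a^+\in E(G)$.
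By \eqref{eq:two} and Claim~\ref{cla:bad}(i), the vertex $v$ has neighbors $a_r$ and $a_s$ with $1\le r<s<d$.
Then $v^+\rC x_rxx_s\lC a_rva_s\rC x_daPa^+v^+$ extends $C$.
Hence $S_d=K$.

Suppose that $x_1\rC x_j$ contains a vertex $y\in A\setminus X$.
Then $ya^+\in E(G)$, so $y\in A\setminus B$ and $y^+\in B$.
Since $y\notin N(a)$, we have $y^+\notin T$.
The vertex $y^+$ has no neighbor in $B$, and it is not adjacent to $a$ by Claim~\ref{cla:bad}(i).
If $y^+w^+\in E(G)$ with $w\in N(a)\cap(x_1\rC x_j^-)$, then
\[xx_1\rC waPa^+y\lC w^+y^+\rC x_dx\qquad\text{or}\qquad xx_1\rC ya^+Paw\lC y^+w^+\rC x_dx\]
extends $C$, according as $w$ comes before or after $y$.
So $T\cup\{y^+\}$ is an independent set of size $k$ anticomplete to $aa^+$, a contradiction.
This proves (iii).

Finally, let $p=f(j)$.
Claim~\ref{cla:bad}(i), applied to the edge $a_ja_j^+$, gives $p\ne d$.
If $j<p<d$, then by \eqref{eq:xs} the cycle $xx_1\rC a_ja^+Pax_p\lC a_j^+a_p\rC x_dx$ extends $C$.
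This proves (iv).
\end{proof}

We now determine $G$.
By symmetry, assume that $a_d$ is tight, and put $j=f(d)$ and $p=f(j)$.
Then $1\le p<j<d$.
The vertex $a_p$ is adjacent to $a_j^+\in B$, so $S_p$ begins with a run.
By Claim~\ref{cla:tight}(iii), it contains no vertex of $A$ other than $a_p$.
So $|S_p|=2$ by Claim~\ref{cla:runs}, and hence $\rho=1$.
Claims~\ref{cla:runs}(ii) and~\ref{cla:tight}(iii), applied in both orientations, now show that the tight vertices are exactly the vertices of the two-vertex segments.
In particular, $|S_d|=|S_j|=2$, and $a_j$ is tight.

By Claim~\ref{cla:tight}(iii) for $a_d$ and for $a_j$, neither $x_1\rC x_j$ nor $x_{j+1}\rC x_p$ meets $A\setminus X$.
These two paths and $S_j$ cover $C$.
Also, $A\setminus X\subset N(a_d^+)$ is disjoint from $B$, so it has no vertex outside $C$.
Therefore $A=X$ and $V(G)=V(C)\cup\{x\}$.
By Claim~\ref{cla:runs}(i), every segment has at most two vertices.
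Since $X_d\subset A$ and $|X_d|=k+1$, we have $X_d=X$, and thus
\begin{equation}\label{eq:as}
a_da_q^+\in E(G)\qquad\text{for }1\le q<j.
\end{equation}
In particular, $a_pb_j$, $a_jb_d$ and $a_db_p$ are edges.

Suppose that $S_m=\{a_m\}$ for some $m$.
Then $a_m\in A\cap B$, so $N(a_m)\subset O=N(x)$.
Since $\deg(a_m)\ge k=d$, the vertex $a_m$ is adjacent to every $x_i$.
One of the three edges above, say $a_lb_i$, is such that $a_m$ lies on $a_l\rC b_i$.
Then $x_{i+1}a_m\rC b_ia_l\rC x_mxx_l\lC x_{i+1}$ extends $C$.
So every segment has two vertices, and all $a_i$ and $b_i$ are tight.

By Claim~\ref{cla:tight}(ii) for the reverse orientation, $a_d=b_d^-$ has only one neighbor in $Y\setminus\{b_d\}$.
Hence $j=2$ by \eqref{eq:as}.
The same argument gives $f(i)=i+2$ for every $i$.
Since $f(2)=p=1$, we obtain $k=d=3$.
The cycle $C$, the three edges at $x$, and the edges $a_1b_2$, $a_2b_3$, $a_3b_1$ form a spanning Petersen graph.
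The vertices $x$, $a_i$ and $b_i$ all have degree $3$, so by symmetry any further edge may be taken to be $x_1x_2$.
But then $x_1x_2xx_3b_2a_2b_3a_3b_1a_1x_1$ extends $C$.
Therefore $G$ is the Petersen graph, and Theorem~\ref{thm:main1} is proved. \qed

\section{Proofs of Lemma~\ref{lem:dom} and Theorem~\ref{thm:main2}}\label{sec:main2}

In this section, $k\ge4$ and $G$ is a non-hamiltonian $1$-tough and $(k-1)$-connected $(K_2\cup kK_1)$-free graph.
We write $n=|V(G)|$ and $\alpha=\alpha(G)$.
We first bound $\alpha$ when $n$ is large.

\begin{lem}\label{lem:alpha}
If $n\ge10^4k^2$, then $\alpha<60k$.
\end{lem}
\begin{proof}
Suppose that $\alpha\ge60k$.
Let $I$ be a maximum independent set and let $J=V(G)\setminus I$, so that $|J|\ge n/2\ge\alpha$.
For $U\subset I$ with $|U|<4k$, a \emph{$U$-forest} is a union of disjoint paths, possibly trivial, with vertex set $J\cup U$ and with all ends in $J$.

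We claim that a $U$-forest $F$ with $p>\alpha-|U|$ paths can be turned into one with $p-1$ paths without creating a new end.
This is clear if ends of two different paths are adjacent.
Otherwise choose one end of each path.
These ends form an independent set $T$ with $|T|=p\ge k+2$.
By Lemma~\ref{lem:free}, the maximal independent set $I'\supset T$ contains all ends of $F$.
If every edge of $F$ meets $I'$, then $|I'|\ge(|J|+|U|+p)/2>n/2$, which is impossible.
So some edge $uv$ of $F$ avoids $I'$.
Each of $u$ and $v$ has at least three neighbors in $T$.
We can therefore replace $uv$ by edges from $u$ and $v$ to ends of two other paths, and the claim follows.

Starting from the edgeless forest on $J$, we obtain an $\emptyset$-forest $F_0$ with exactly $\alpha$ paths.
Let $T_0$ be its set of ends, and let $U$ consist of the vertices of $I$ with more than $\alpha/2$ non-neighbors in $T_0$.
Since $|T_0|\le2\alpha$ and each vertex of $J$ has fewer than $k$ non-neighbors in $I$, we have $|U|<4k$.

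Next we construct a union $\Lambda$ of disjoint paths, using only edges between $U$ and $J$, in which every vertex of $U$ has degree two.
List $U$ as $z_1,z_2,\dots$ in nondecreasing order of degree.
Any $k$ vertices of $I$ dominate $J$, so $\deg(z_i)\ge|J|/k>4k$ for $i\ge k$.
We add the vertices $z_i$ one at a time, each with two edges.
If $z_1,\dots,z_{i-1}$ lie on $c\ge1$ paths, then exactly $i-1-c$ vertices of $J$ are internal to these paths.
So $z_i$ can be added whenever $\deg(z_i)\ge i+1$.
Since $\delta(G)\ge k-1$, the procedure can fail only when $i=k-1$, $\deg(z_{k-1})=k-1$, $c=1$, and $N(z_{k-1})$ is the set of vertices of $J$ on that path.
In this situation $z_1,\dots,z_{k-1}$ all have degree $k-1$.
They do not all have the same neighborhood, as its deletion would leave at least $k$ components.
So we avoid the failure by reordering them and starting with an edge from $z_1$ to a vertex outside $N(z_{k-1})$.

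Delete from $F_0$ all edges meeting $V(\Lambda)$, and add $\Lambda$.
The result is a $U$-forest with at least $s=\alpha-|U|$ paths and at most $6|U|<24k$ ends outside $T_0$.
By the claim, we may reduce the number of paths to exactly $s$ without creating new ends.
Form a bipartite graph between these paths and $I\setminus U$, joining a path to a vertex if the vertex is adjacent to all its ends.
Each path has degree at least $s-2k$, and each vertex of $I\setminus U$ has degree at least $s-\alpha/2-24k$.
Since $s>\alpha-4k$ and $\alpha\ge60k$, these bounds sum to at least $s+1$.
Lemma~\ref{lem:MM} then yields a hamiltonian cycle of $G$, a contradiction.
\end{proof}

Take an oriented longest cycle $C$ and a component $H$ of $G-C$, with the notation of Section~\ref{sec:pre}.
We derive a contradiction in each of two cases:
\begin{center}
Case I: $|V(H)|\ge2$;\qquad Case II: $V(H)=\{x\}$ and $n\ge10^4k^2$.
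\end{center}
Case I proves Lemma~\ref{lem:dom}, and the two cases together prove Theorem~\ref{thm:main2}.
In Case II we may therefore use that all longest cycles are dominating.

In Case I, an edge of $H$ is anticomplete to $\{a_1,\dots,a_d\}$, so $d=k-1$.
Moreover, each path $x_iHx_j$ has at least two vertices in $H$.
Otherwise $x_i$ and $x_j$ would have the same unique neighbor $h$ in $H$, and $(N(H)\setminus\{x_i,x_j\})\cup\{h\}$ would be a cutset of size $k-2$.

In Case II, put $X=\{x,a_1,\dots,a_d\}$ and $Y=\{x,b_1,\dots,b_d\}$.
Let $L_i$ be the longest initial subpath of $S_i$ anticomplete to $X\setminus\{a_i\}$, and let $L'_i$ be the longest terminal subpath of $S_i$ anticomplete to $Y\setminus\{b_i\}$.

\begin{cla}\label{cla:large}
In Case II, we have $d=k-1$, and $|L_q\cap L'_q|\ge10\alpha$ for some $q$.
\end{cla}
\begin{proof}
Call an edge $zz^+$ of $C$ \emph{flat} if $N(z)\cap X=N(z^+)\cap X=\{a_i\}$ for some $i$.
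Such an edge is anticomplete to $X\setminus\{a_i\}$, so its existence implies $d=k-1$.
We show that it lies in $L_i$.
Let $u$ be the last vertex of $L_i$.
Then $u^+$ has a neighbor $a_r$ with $r\ne i$, and the cycle $a_r\rC x_ixx_r\lC u^+a_r$ has vertex set $(V(C)\cup\{x\})\setminus L_i$.
If $zz^+$ is not in $L_i$, then it is an edge of this cycle.
Both its ends are adjacent to $a_i$.
At least one is adjacent to $u$, because $(X\setminus\{a_i\})\cup\{u\}$ is an independent set of size $k$.
Inserting $L_i$ between $z$ and $z^+$ gives a cycle longer than $C$, a contradiction.

Let $A$ be the maximal independent set containing $X$.
At most $2\alpha$ edges of $C$ meet $A$, and $C-A$ consists of at most $\alpha$ paths.
Consider one of these paths, say within $a_d^+\rC x_1$.
Give $x$ the index $0$ and $a_i$ the index $i$.
For each vertex of the path, add the smallest and the largest index of its neighbors in $X$.
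By Lemma~\ref{lem:cycle}(iii), this sum never increases along the path, and it decreases across every edge that is not flat.
So at most $2\alpha(d+1)\le2\alpha^2$ edges of $C$ are not flat.

By Lemma~\ref{lem:alpha}, we have $|E(C)|\ge n-\alpha>2\alpha^2$.
Hence a flat edge exists, and $d=k-1$.
Applying the same count to the reverse orientation, at least $n-\alpha-4\alpha k>10\alpha d$ edges are flat for both orientations.
Each of them lies in $L_i\cap L'_i$ for some $i$, and the claim follows.
\end{proof}

From now on we treat the two cases together; note that $d=k-1\ge3$.
In Case II, fix $q$ as in Claim~\ref{cla:large}, and let $Q_q$ be $L_q$ without its last vertex.
For every other index $i$, and for all $i$ in Case I, let $Q_i=\{a_i\}$.
In Case I the condition $i\ne q$ is understood to hold always.
Let $M_i$ be the set of vertices outside $V(H)\cup N(H)$ that are anticomplete to $\bigcup_{j\ne i}Q_j$.
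Let $K_i=a_i\rC u_i$ be the longest initial subpath of $S_i$ contained in $M_i$, and put $v_i=u_i^+$.
Then $v_i$ has a neighbor in some $Q_j$ with $j\ne i$, and $K_q=L_q$.

For $i\ne q$, the set $M_i$ is a clique.
To see this, take an edge $e$ of $H$ and put $X_0=\{a_1,\dots,a_d\}$ in Case I, and take an edge $e$ of $Q_q$ and put $X_0=X\setminus\{a_q\}$ in Case II.
Two nonadjacent vertices of $M_i$, together with $X_0\setminus\{a_i\}$, would form an independent set of size $k$ anticomplete to $e$.

The set $M_q$ is anticomplete to $X\setminus\{a_q\}$, so $G[M_q]$ is $(K_2\cup K_1)$-free, that is, complete multipartite.
Thus each vertex of $M_q$ is adjacent to all but at most $\alpha$ vertices of $K_q$.
By Lemma~\ref{lem:Ore}, we conclude that for every $i$, any two vertices of $K_i$ are joined by a hamiltonian path of $G[K_i]$.

Let $R_i=K_i$ if $|K_i|=1$ or $v_i$ has a neighbor in $K_i\setminus\{u_i\}$, and let $R_i=K_i\setminus\{u_i\}$ otherwise.
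Then $Q_i\subset R_i$.
For each $y\in R_i$ there is a $yv_i$-path with vertex set $K_i\cup\{v_i\}$, and we choose it to end with the edge $u_iv_i$ unless $y=u_i\ne a_i$.
In the cycles below, $y\rC z$ with $y\in R_i$ means that we follow this path and then continue along $C$ to $z$.
We say that a vertex \emph{sees} $R_i$ if it has a neighbor in $R_i$.
The path $B_i=u_i\rC x_{i+1}$ is called a \emph{block}.

If $v_i$ is adjacent to $y\in Q_j$ with $j\ne i$, then
\[D_i=y\rC x_iHx_j\lC v_iy\]
is a cycle containing $V(C)\setminus K_i$, at least one vertex of $H$ (two in Case I), and all edges of the blocks other than $B_i$.

\begin{cla}\label{cla:outside}
We have $V(G)=V(C)\cup V(H)$.
\end{cla}
\begin{proof}
Let $z$ be a further vertex.
It has neighbors in at most one of the sets $Q_j$, since $y\in Q_i$ and $y'\in Q_j$ adjacent to $z$ would give a longer cycle formed by $y\rC x_j$, $y'\rC x_i$, $x_iHx_j$ and $yzy'$.
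So $z\in M_i$ for some $i$.
If $|K_i|\ge2$, then $z$ is adjacent to two consecutive vertices of $K_i$, which is impossible.
If $K_i=\{a_i\}$, then $za_i\in E(G)$.
In Case I the cycle $D_i$ is then longer than $C$, and in Case II it is a longest cycle that is not dominating.
\end{proof}

\begin{cla}\label{cla:rules}
The following statements hold.
\begin{enumerate}[(i)]
\item No edge joins $R_i$ to $R_j$ for $i\ne j$.
\item Every $z\in v_i\rC x_{i+1}$ has a neighbor in some $Q_j$ with $j\ne i$. If $z\ne v_i$, then $z$ does not see $R_i$.
\item Let $zz^+$ be an edge of $B_d$, and let $1\le l,r<d$. If $z$ sees $R_l$ and $z^+$ sees $R_r$, then $r\le l$.
\item If $b_d$ sees $R_l$ with $1\le l<d$, then $x_l$ does not see $R_{l+1}$.
\end{enumerate}
\end{cla}
\begin{proof}
(i) An edge $yy'$ with $y\in R_i$ and $y'\in R_j$ forms a longer cycle with $y\rC x_j$, $y'\rC x_i$ and $x_iHx_j$.

(ii) We use induction along the path; the statement holds for $v_i$.
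Let $z\in v_i\rC b_i$ be adjacent to $y'\in Q_j$ with $j\ne i$.
If $z^+$ had a neighbor $y\in R_i$, then $x_j\lC z^+y\rC zy'\rC x_iHx_j$ would be longer than $C$.
So $z^+$ does not see $R_i$, and hence $z^+\notin M_i$.
Thus $z^+$ has a neighbor in some $Q_{j'}$ with $j'\ne i$; if $z^+=x_{i+1}$, take $a_{i+1}$.

(iii) If $l<r$ and $zy,z^+y'\in E(G)$ with $y\in R_l$ and $y'\in R_r$, then $x_l\lC z^+y'\rC zy\rC x_rHx_l$ is longer than $C$.

(iv) If $b_dy,x_ly'\in E(G)$ with $y\in R_l$ and $y'\in R_{l+1}$, then $x_ly'\rC b_dy\rC x_{l+1}Hx_1\rC x_l$ is longer than $C$.
When $l+1=d$, note that $b_d\notin R_d$ by (i), so the path $y'\rC b_d$ does cover $S_d$.
\end{proof}

\begin{cla}\label{cla:count}
For each $m$, one of the following holds.
\begin{enumerate}[(a)]
\item Every block $B_j$ with $j\ne m$ contains a vertex that sees $R_m$.
\item We are in Case II, $R_m=K_m\setminus\{u_m\}$, and for each $y\in R_m$ there is an edge $e_y$ in a block other than $B_m$ such that $y$ is the only neighbor in $K_m$ of each end of $e_y$.
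\end{enumerate}
\end{cla}
\begin{proof}
By Claims~\ref{cla:outside} and~\ref{cla:rules}(i), every vertex outside $R_m$ that sees $R_m$ lies in a block.
By Claim~\ref{cla:rules}(ii) and the definition of $R_m$, only one of them lies in $B_m$, namely $u_m$ or $v_m$.
Call it $t_m$.

Let $j\ne m$, and suppose that some vertex of $B_j$ sees $R_m$.
By Claim~\ref{cla:rules}(ii) and (iii), the vertices of $B_j$ that see $R_m$ form a subpath.
If this subpath is a single vertex, call that vertex $t_j$.
Otherwise consider any edge of the subpath.
Its ends cannot have distinct neighbors in $K_m$, since we could then insert a hamiltonian path of $G[K_m]$ into $D_m$ at this edge and obtain a longer cycle.
So all vertices of the subpath have the same unique neighbor in $K_m$, and we call this neighbor $t_j$.

The set $Z$ of all these vertices, including $t_m$, separates $R_m\setminus Z$ from $H$.
If $R_m\not\subset Z$, then $|Z|\ge k-1=d$, and (a) holds.
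If $R_m\subset Z$, then each $y\in R_m$ has an edge $e_y$ as in (b).
Inserting each $y$ into $D_m$ at $e_y$ gives a cycle containing all of $C$ except $K_m\setminus R_m$.
This cycle is longer than $C$ unless we are in Case II and $u_m\notin R_m$.
\end{proof}

We next eliminate alternative (b).
For each $m$ satisfying (b), fix the edges $e_y$, call them the edges \emph{reserved} for $m$, and add $u_m$ to $R_m$.
For these $m$, the notation $u_m\rC z$ now means that we follow $C$ from $u_m$ and insert each $y\in K_m\setminus\{u_m\}$ at $e_y$.
We check that Claim~\ref{cla:rules} remains true for the enlarged sets.

By the original Claim~\ref{cla:rules}(iii), no edge is reserved for two indices.
By the original Claim~\ref{cla:rules}(i), no edge $u_jv_j$ with $u_j$ in the original $R_j$ is reserved.
Apart from such edges, the only edge of a block omitted by a cycle in the proof of Claim~\ref{cla:rules} is $zz^+$ in (ii) and (iii), and $b_dx_1$ in (iv).
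So it suffices to see that this edge is not reserved for $m$ when the cycle enters $S_m$ at the new vertex $u_m$.
In (ii), the edge lies in $B_m$.
In (iii), and for $m=l$ in (iv), one of its ends is adjacent to $u_m$.
For $m=l+1$ in (iv), either the edge lies in $B_m$, or its being reserved would make $x_1$ see $R_{l+1}$, contrary to (iii).

Thus Claim~\ref{cla:rules} holds for the enlarged sets, and the proof of Claim~\ref{cla:count} applies to them as well.
Since $R_m=K_m$ for each enlarged set, Claim~\ref{cla:count}(a) now holds for every $m$.

\begin{cla}\label{cla:chain}
For every $i$, the vertex $b_i$ sees $R_{i+2}$.
\end{cla}
\begin{proof}
We first show that if some $z\in S_i$ sees $R_{i+2}$, then so does $b_i$.
Let $i=d$, and suppose that $b_d$ does not see $R_2$.
We have $z\in B_d$, so by Claim~\ref{cla:rules}(ii) and (iii), the vertex $b_d$ sees no $R_j$ with $2\le j<d$.
It does not see $R_d$ either.
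This follows from Claim~\ref{cla:rules}(ii) if $b_d\ne v_d$, and from $z=u_d\notin R_d$ if $b_d=v_d$.
Hence $b_d\in M_1$.
So $b_d$ is adjacent to $a_1$ if $|K_1|=1$, and to a vertex of $K_1\setminus\{a_1\}$ otherwise.
We can then insert a hamiltonian path of $G[K_1]$ into $D_1$ at the edge $b_dx_1$, a contradiction.

Suppose that no vertex of any $S_i$ sees an $R_j$ with $j\ne i$.
Then $S_i=K_i$ for all $i$, and an edge between two segments could only be of the form $b_ib_j$.
By Lemma~\ref{lem:cycle}(ii), there is no such edge.
So $G-N(H)$ has $d+1$ components, contrary to toughness.
Hence, by Claim~\ref{cla:rules}(ii), some $b_i$ sees some $R_l$ with $l\ne i$.

Whenever this happens, $x_l$ does not see $R_{l+1}$, by Claim~\ref{cla:rules}(iv).
Since $d\ge3$, Claim~\ref{cla:count}(a) gives a vertex of $S_{l-1}$ that sees $R_{l+1}$.
By the first paragraph, $b_{l-1}$ sees $R_{l+1}$.
Repeating this step with $l+1,l+2,\dots$ in place of $l$ proves the claim.
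\end{proof}

In Case I, take $y\in N(b_d)\cap R_2$ and $y'\in N(b_1)\cap R_3$.
The cycle
\[b_dy\rC x_3Hx_1\rC b_1y'\rC b_d\]
contains all of $C$ except $x_2$, and at least two vertices of $H$.
This contradiction proves Lemma~\ref{lem:dom}.

In Case II, assume that $q=d$.
The hypotheses of this case also hold for the reverse orientation, with $L'_d$ in the role of $K_d$.
Let $u'$ be the first vertex of $L'_d$, let $v'=(u')^-$, and let $R'\supset L'_d\setminus\{u'\}$ be the set corresponding to $R_d$.
By Claim~\ref{cla:rules}(ii) for the reverse orientation, no vertex of $x_d\rC v'$ other than $v'$ sees $R'$.
Since $|K_d\cap L'_d|\ge10\alpha$, the vertex $a_d$ has a neighbor in $L'_d\setminus\{u'\}$.
So $a_d\in L'_d$ or $a_d=v'$.

By Claim~\ref{cla:chain}, the vertex $b_{d-2}$ has a neighbor in $K_d$, and by definition it has none in $L'_d$.
Hence $a_d=v'$, and therefore $S_d=\{a_d\}\cup L'_d$ and $R'=L'_d$.
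It follows that $a_d$ is the only neighbor in $S_d$ of both $b_{d-2}$ and $x_d$.
Now consider the set $Z$ from the proof of Claim~\ref{cla:count}, with $m=d$.
Since $b_{d-2}\in B_{d-2}$ and $x_d\in B_{d-1}$, we may replace both $t_{d-2}$ and $t_{d-1}$ by $a_d$.
The resulting set has at most $d-1=k-2$ vertices and separates the rest of $R_d$ from $x$.
This rest is nonempty, since $|R_d|\ge10\alpha-1>d$.
This contradicts the $(k-1)$-connectivity of $G$, and Theorem~\ref{thm:main2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BBV} D.~Bauer, H.~J.~Broersma and H.~J.~Veldman, Not every 2-tough graph is Hamiltonian, \emph{Discrete Appl. Math.} 99 (2000), 317--321.

\bibitem{BJ} A.~Bigalke and H.~A.~Jung, \"Uber Hamiltonsche Kreise und unabh\"angige Ecken in Graphen, \emph{Monatsh. Math.} 88 (1979), 195--210.

\bibitem{Ch} V.~Chv\'atal, Tough graphs and hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

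\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{HWS} Z.~Hu, J.~Wang and C.~Shen, A Fan-type condition for cycles in 1-tough and $k$-connected $(P_2\cup kP_1)$-free graphs, arXiv:2407.19149.

\bibitem{LBZ} B.~Li, H.~J.~Broersma and S.~Zhang, Forbidden subgraphs for hamiltonicity of 1-tough graphs, \emph{Discuss. Math. Graph Theory} 36 (2016), 915--929.

\bibitem{MM} J.~Moon and L.~Moser, On Hamiltonian bipartite graphs, \emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem{Or} O.~Ore, Hamilton connected graphs, \emph{J. Math. Pures Appl.} 42 (1963), 21--27.

\bibitem{OS} K.~Ota and M.~Sanka, Some conditions for hamiltonian cycles in 1-tough $(K_2\cup kK_1)$-free graphs, \emph{Discrete Math.} 347 (2024), 113841; arXiv:2210.10408.

\bibitem{Sa} M.~Sanka, On hamiltonian cycles of 1-tough $(P_2\cup kP_1)$-free graphs, arXiv:2605.19508.

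\bibitem{SS} L.~Shi and S.~Shan, A note on hamiltonian cycles in 4-tough $(P_2\cup kP_1)$-free graphs, arXiv:2202.06192.

\bibitem{Wo} D.~R.~Woodall, The binding number of a graph and its Anderson number, \emph{J. Combin. Theory Ser. B} 15 (1973), 225--255.

\bibitem{XLZ} L.~Xu, C.~Li and B.~Zhou, Hamiltonicity of 1-tough $(P_2\cup kP_1)$-free graphs, \emph{Discrete Math.} 347 (2024), 113755.

\end{thebibliography}

\end{document}
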